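\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}

\title[Admissible L\'evy noises for locally monotone SPDE]{Random attractors for locally monotone SPDE: necessary and sufficient conditions on the L\'evy noise}
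\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which additive L\'evy noises guarantee a random attractor for dissipative, locally monotone stochastic partial differential equations. For every coercivity exponent $\alpha>1$ and every polynomial growth exponent of the drift, the answer consists of two explicit conditions on the L\'evy triplet. One concerns the large jumps, the other the Gaussian part and the small jumps. If the drift is locally monotone in the one-sided sense of Liu and R\"ockner and $\alpha>3/2$, the second condition is not needed, whatever the growth of the drift. The threshold $3/2$ is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Random attractors were introduced in \cite{CF94,CDF97,S92} to describe the long time behavior of all solutions of a stochastic equation under one realization of the noise. Gess, Liu and Schenke \cite{GLS} proved an abstract existence theorem for
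\begin{equation}\label{spde}
dX_t=A(X_t)\,dt+dN_t
\end{equation}
in a compact Gelfand triple $V\subseteq H\subseteq V^*$. Here $N$ is a L\'evy process in $H$, and $A$ is locally monotone, coercive with exponent $\alpha$, and satisfies
\begin{equation}\label{growth}
\|A(v)\|_{V^*}\le C(1+\|v\|_V^{\alpha-1})(1+\|v\|_H)^q .
\end{equation}
They assume $\alpha\ge2$, $q\le 2/\alpha$, four moments of the L\'evy measure, and the existence of an auxiliary strongly monotone operator on $V$. The aim of this work is to replace these assumptions by necessary and sufficient ones.

More precisely, let $N$ have Gaussian covariance $Q$ and L\'evy measure $\nu$, write $|\cdot|=\|\cdot\|_H$, and put
\[
G(x)=\int_0^x(1+y)^{1-\alpha}\,dy,\qquad p=1+\frac{\alpha-1}{q-1}\quad(q>1).
\]
The two conditions are the following.
\begin{itemize}
\item[$(N1)$] $\int_{|z|>1}G(|z|)\,\nu(dz)<\infty$. This is void for $\alpha>2$, a logarithmic moment for $\alpha=2$, and a moment of order $2-\alpha$ for $\alpha<2$.
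\item[$(N2)$] If $q<\alpha$, nothing is required. If $q=\alpha$, then $Q=0$. If $q>\alpha$, then $Q=0$ and
\[
\sup_{0<x\le1}x^p\nu(|z|>x)<\infty,\qquad
\lim_{x\downarrow0}x^p\nu(|\la z,e\ra|>x)=0\quad\forall e\in H.
\]
\end{itemize}

\begin{thm*}[Theorems \ref{generation}, \ref{attractor} and \ref{necessity} below]
Let $\alpha>1$ and $q\ge0$. Under $(N1)$ and $(N2)$, every equation \eqref{spde} whose drift is hemicontinuous, locally monotone, coercive and satisfies \eqref{growth} generates a compact random dynamical system with a random attractor. If either condition fails, some equation of this class driven by $N$ has no random attractor.
\end{thm*}

Attractors are understood in the sense of Definition \ref{defattr}. For $\alpha=2$ they are the usual tempered attractors, and for $\alpha>2$ they attract the whole space $H$.

Local monotonicity in \cite{GLS} allows a coefficient that depends on both arguments. In the original definition \cite{LR10,BLZ} it depends on one of them only, and then the growth restriction disappears.

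\begin{thm*}[Corollary \ref{classification} below]
If the local monotonicity is one-sided and $\alpha>3/2$, then $(N1)$ alone is necessary and sufficient, for arbitrary growth of $A$ in the $H$-norm. For $\alpha\le3/2$ the exact condition for this class is $(N1)$ together with $(N2)$ for $q=3-\alpha$.
\end{thm*}

The origin of $(N2)$ is as follows. At $|X|\approx r$ the drift removes energy at rate $r^\alpha$, but it can move the state by a distance $r$ in time $\tau=r^{2-\alpha-q}$. An attractor has to control all initial conditions, including those whose trajectories happen to follow the future noise. Such a trajectory can gain energy $r|N_{t+\tau}-N_t|$ in each interval of length $\tau$. Gain and loss balance when these increments have size $r^{1-q}=\tau^{1/p}$.

We therefore subtract a different auxiliary process at each dyadic level $r$. Jumps of size comparable to $r^{1-q}$ need a separate argument. It exploits the compactness of the embedding, and it is the reason why the norm tail in $(N2)$ may be $O(x^{-p})$ while the directional tails must be $o(x^{-p})$. For the converse we construct a drift that reads the future noise from unforced coordinates of the initial condition.

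\subsection*{Literature}
Attractors for monotone drifts were obtained in \cite{GLR11,G13}, and in the singular range $\alpha<2$ in \cite{G13s}. The locally monotone theory of \cite{GLS} has been extended to multiplicative fractional noise by Cao and Gao \cite{CG} and by Shen and Zhou \cite{SZ}. For well-posedness with a fixed initial condition see \cite{LR10,BLZ,LR15,RSZ}.

In $\R^d$ it is known that fast rotation can obstruct pathwise estimates for additive noise \cite{CHJ,SS}. Li and Ying \cite{LY} give sufficient conditions for a global flow in which the permitted tangential growth increases with the regularity of the noise, including L\'evy noise. Their sharpness example is driven by a specially chosen H\"older path. The logarithmic moment is the classical criterion for stationary linear Ornstein--Uhlenbeck processes in $\R^d$ \cite{SY}. We know of no earlier characterization of the admissible noises for a locally monotone class.

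Several tools are borrowed. Subtracting a nonlinear Ornstein--Uhlenbeck process is an idea of Gess \cite{G13}, and the compactness argument for the flow is from \cite{G13s}. Lemma \ref{structure} adapts the classical proof that monotone operators are locally bounded. Step 2 of Proposition \ref{level} is a quantitative form of Ball's energy method \cite{Ball}; comparison with a nearby time of small $V$-norm also appears in \cite[Lemma 2.2]{SZ}.

\subsection*{Overview}
Section \ref{s2} contains the assumptions and Section \ref{s3} the decomposition of the noise. The flow is constructed in Section \ref{s4} and the attractor in Section \ref{s5}. Section \ref{s6} proves necessity and Section \ref{s7} gives examples. Appendix \ref{app} supplies a local existence result.

\section{Main framework}\label{s2}

Let $H$ be a real separable Hilbert space and $V$ a reflexive Banach space, densely and compactly embedded in $H$. We write $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$ for the norms of $V$, $H$, $V^*$, and $B(\varrho)$ for the open ball of radius $\varrho$ about $0$ in $H$. Fix $\alpha>1$ and let $\alpha'=\alpha/(\alpha-1)$. After renorming $V$ we may assume that $\|v\|_*\le|v|\le\|v\|$ and that $V^*$ is strictly convex. The duality map $J$, defined by
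\[
\la Jv,v\ra=\|v\|^\alpha,\qquad \|Jv\|_*=\|v\|^{\alpha-1},
\]
is then single-valued, monotone and demicontinuous \cite[Chapter 1]{Barbu}.

We assume the following about $A:V\to V^*$, for some $q\ge0$.
\begin{itemize}
\item[$(A1)$] (Hemicontinuity) The map $s\mapsto\la A(v_1+sv_2),v\ra$ is continuous for all $v,v_1,v_2\in V$.
\item[$(A2)$] (Local monotonicity and boundedness) For every $R$ and all $v,w\in V\cap B(R)$,
\begin{gather*}
2\la A(v)-A(w),v-w\ra\le C_R(1+\|v\|^\alpha+\|w\|^\alpha)|v-w|^2,\\
\|A(v)\|_*\le C_R(1+\|v\|^{\alpha-1}).
\end{gather*}
\item[$(A3)$] (Coercivity) There are $C_0,\gamma>0$ such that
\[
D(v):=C_0-2\la A(v),v\ra\ge1+\gamma\|v\|^\alpha\qquad\forall v\in V.
\]
\item[$(A4)$] (Growth relative to the dissipation) For all $v,w\in V$,
\[
|\la A(v),w\ra|\le CD(v)|w|+C(1+|v|)^qD(v)^{1/\alpha'}\|w\|.
\]
\end{itemize}
We call $A$ \emph{one-sided} if
\begin{equation}\label{os}
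2\la A(v)-A(w),v-w\ra\le C(1+\|w\|^\alpha)|v-w|^2\qquad\forall v,w\in V,\ |w|\le1 .
\end{equation}
The drifts of \cite{LR10,BLZ} have this property.

\begin{lem}\label{structure}
Assume $(A2)$ and $(A3)$. Then \eqref{growth} implies $(A4)$ with the same $q$, and \eqref{os} implies $(A4)$ with $q=\max\{3-\alpha,2/\alpha\}$.
\end{lem}

\begin{proof}
The first claim follows from $(A3)$. For the second, put $r=1+|v|$ and $E=D(v)+r^2$. For $y\in V$ with $|y|\le1$, \eqref{os}, $(A2)$ and Young's inequality give
\begin{align*}
2\la A(v),v-y\ra&\le Cr^2(1+\|y\|^\alpha)+C(1+\|y\|^{\alpha-1})(\|v\|+\|y\|)\\
&\le CE+Cr^2\|y\|^\alpha .
\end{align*}
Since $-2\la A(v),v\ra\le D(v)$ and $y$ may be replaced by $-y$, we obtain $|\la A(v),y\ra|\le CE+Cr^2\|y\|^\alpha$. Insert $y=w/\lambda$ with $\lambda=|w|+(r^2/E)^{1/\alpha}\|w\|$. This yields
\[
|\la A(v),w\ra|\le C\lambda E\le CD(v)|w|+C\big(r^2+r^{2/\alpha}D(v)^{1/\alpha'}\big)\|w\|.
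\]
Finally, $D(v)\ge cr^\alpha$ implies $r^2\le Cr^{3-\alpha}D(v)^{1/\alpha'}$.
\end{proof}

The hypotheses under which \cite[Theorem 5.1]{GLS} gives an attractor imply $(A1)$--$(A4)$ with $q=\beta(\alpha-1)/\alpha\le1$, in their notation. Indeed, the term $K|v|^2$ in their coercivity condition can be absorbed if $\alpha>2$, and also if $\alpha=2$ and $K<\gamma\lambda$.

The noise is a two-sided L\'evy process in $H$ with triplet $(b,Q,\nu)$, truncated at $|z|=1$. It is realized canonically on the space $\Omega$ of c\`adl\`ag paths vanishing at $0$, with law $\PP$ and shifts $\theta_t\omega=\omega_{t+\cdot}-\omega_t$.

\begin{defn}
A \emph{solution} on $[s,t]$ for a given $\omega$ is an $H$-valued c\`adl\`ag path $X\in L^\alpha(s,t;V)$ such that
\[
X_\sigma=X_s+\int_s^\sigma A(X_{\sigma'})\,d\sigma'+\omega_\sigma-\omega_s,\qquad \sigma\in[s,t].
\]
Equation \eqref{spde} \emph{generates a compact random dynamical system} (RDS) if the following holds on a $\theta$-invariant Borel set of full measure. For all $s\in\R$ and $x\in H$ there is a unique solution $S(\cdot,s;\omega)x$ on $[s,\infty)$. It is jointly measurable, continuous in $x$, and satisfies $S(t,s;\omega)=S(t-s,0;\theta_s\omega)$. For $t>s$ the map $S(t,s;\omega)$ sends bounded sets to precompact sets.
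\end{defn}

Let $\cD$ be the class of families $\cB=(\cB_s)_{s\in\R}$ of nonempty subsets of $H$ with $G(|\cB_s|)=o(|s|)$ as $s\to-\infty$, where $|\cB_s|=\sup_{x\in\cB_s}|x|\le\infty$. It consists of all families if $\alpha>2$, of the tempered ones if $\alpha=2$, and of those with $|\cB_s|^{2-\alpha}=o(|s|)$ if $\alpha<2$.

\begin{defn}\label{defattr}
A \emph{$\cD$-attractor} is a random compact set $\cA$, measurable for the completed $\sigma$-field, such that almost surely the family $\cA_t=\cA(\theta_t\omega)$ belongs to $\cD$, satisfies $S(t,s;\omega)\cA_s=\cA_t$ for all $s\le t$, and
\[
\lim_{s\to-\infty}\ \sup_{x\in\cB_s}\operatorname{dist}(S(t,s;\omega)x,\cA_t)=0\qquad\forall t\in\R,\ \cB\in\cD .
\]
\end{defn}

We use the chain rule $\frac d{dt}|Z|^2=2\la Z',Z\ra$ for $Z\in L^\alpha(V)$ with $Z'\in L^{\alpha'}(V^*)$, and the Aubin--Lions lemma \cite[Section III.1]{Sh}. The function $G$ is increasing, concave and subadditive, and $G(x)=o(x)$. Constants $c,C>0$ may depend on the triple, on $A$ and on $N$. Other dependences are shown by subscripts.

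\section{Nonlinear Ornstein--Uhlenbeck processes with restarts}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume $(A1)$--$(A4)$ and $(N2)$. We also assume $q>1$, since a smaller $q$ can be replaced by a number in $(1,\alpha)$. For $r\ge2$ put $\eps=r^{1-q}$ and $\tau=r^{2-\alpha-q}$. Then
\begin{equation}\label{scales}
r\eps=r^q\eps^2=r^\alpha\tau,\qquad \eps/\tau=r^{\alpha-1},\qquad \tau=\eps^p .
\end{equation}
Fix $\kappa\in(0,1]$, with $\kappa=1$ if $q\le\alpha$, and let $r$ be so large that $\eps<\kappa$. We call a jump $z$
\begin{center}
\begin{tabular}{ll}
\emph{small} if $|z|\le\kappa\eps$, & \emph{critical} if $\kappa\eps<|z|\le\eps/\kappa$,\\
\emph{moderate} if $\eps/\kappa<|z|\le1$,\quad & \emph{large} if $|z|>1$.
\end{tabular}
\end{center}
There are no critical jumps when $q\le\alpha$.

\begin{lem}\label{tails}
Let $a(\kappa)=0$ if $q\le\alpha$, and $a(\kappa)=C(\kappa^{2-p}+\kappa^{p-1})$ if $q>\alpha$. As $r\to\infty$,
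\begin{gather}
r^q\Big(\tr Q+\int_{\rm small}|z|^2\,d\nu\Big)+r\int_{\rm moderate}|z|\,d\nu\le(a(\kappa)+o(1))\,r^\alpha,\label{t1}\\
\int_{\kappa\eps<|z|\le1}\|z\|_*\,d\nu=o(r^{\alpha-1}),\qquad \tau\,\nu({\rm critical})\le C_\kappa.\label{t2}
\end{gather}
\end{lem}

\begin{proof}
If $q\le\alpha$, then $r^q\tr Q=o(r^\alpha)$, and $r^q\int_{|z|\le1}(|z|^2\wedge\eps|z|)\,d\nu=o(r^q)$ by dominated convergence. This gives all claims.

If $q>\alpha$, then $1<p<2$. The first tail bound in $(N2)$ gives
\[
\int_{|z|\le x}|z|^2\,d\nu\le Cx^{2-p},\qquad\int_{x<|z|\le1}|z|\,d\nu\le Cx^{1-p}.
\]
With \eqref{scales} this proves \eqref{t1} and the second part of \eqref{t2}. Given $\eta>0$, compactness provides a finite rank orthogonal projection $P$ with $\|z\|_*\le|Pz|+\eta|z|$. By $(N2)$ we have $\nu(|Pz|>x)=o(x^{-p})$. Hence the integral in \eqref{t2} is at most
\[
\eta C_\kappa\eps^{1-p}+\eta\eps\,\nu(|z|>\kappa\eps)+\int_{\eta\eps<|Pz|\le1}|Pz|\,d\nu\le(\eta C_\kappa+o(1))\,\eps^{1-p}.
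\]
Since $\eps^{1-p}=r^{\alpha-1}$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

From now until the end of Section \ref{s5}, $r$ is a power of $2$. We say that random quantities $\mathcal K_r(s,t]$ have \emph{rate} $a$ if, almost surely, for all large $r$,
\[
\mathcal K_r(s,t]\le a\,r^\alpha(t-s)+r^{7/4}\qquad\text{for all }-r\le s\le t\le r .
\]
By Doob's inequality and the Borel--Cantelli lemma, this holds if
\begin{equation}\label{criterion}
\mathcal K_r(s,t]\le a\,r^\alpha(t-s)+O(r)+2\sup|Y^r|
\end{equation}
for martingales $Y^r$ whose second moments are $O(r^3)$.

Let $\cL(s,t]$ and $\cM(s,t]$ be the sums of $|z|$ over the large and the critical jumps in $(s,t]$, respectively. For $I_j=(j\tau,(j+1)\tau]$ put
\[
m_j=\eps^{-1}\cM(I_j),\qquad m_j^*=\eps^{-1}\sum_{\text{critical jumps in }I_j}\|z\|_* .
\]

\begin{prop}\label{decomp}
For each large $r$ there is almost surely a decomposition
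\[
dN=du+\big(J(r^qu)+b_r\big)\,dt+d\Gamma\qquad\text{on }[-r,r]
\]
with the following properties.
\begin{enumerate}
\item[(i)] The path $u$ is c\`adl\`ag in $H$, $|u|\le\eps$, and $U:=\|r^qu\|^\alpha$ is integrable. The vector $b_r\in H$ is deterministic, with $\|b_r\|_*=o(r^{\alpha-1})$. The path $\Gamma$ is a step function in $H$. Its jumps are the critical, moderate and large jumps of $N$, and finitely many further jumps, called restarts.
\item[(ii)] The quantity
\[
\cC(s,t]=\int_s^tU\,d\sigma+r\sum_{\text{restarts and moderate jumps in }(s,t]}|\Delta\Gamma|
\]
has every rate greater than $a(\kappa)$, and $r\cM$ has rate $C_\kappa$.
\item[(iii)] With sums over the cells $I_j$ meeting $(s,t]$, the quantity $r^\alpha\tau\sum m_j^2$ has rate $C_\kappa$, and $r^\alpha\tau\sum(m_j^*)^{\alpha'}$ has every positive rate.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be the sum of the Gaussian part of $N$ and the compensated small jumps, and put $b_r=b-\int_{\kappa\eps<|z|\le1}z\,d\nu$. The bound on $b_r$ follows from \eqref{t2}. The equation
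\[
du=-J(r^qu)\,dt+dM
\]
has a monotone, hemicontinuous and coercive drift satisfying \eqref{growth} with $q=0$, and square integrable noise. It therefore has a unique adapted c\`adl\`ag solution in $L^\alpha_{\rm loc}(V)$ \cite[Theorem 1.2]{BLZ}, and It\^o's formula holds for $|u|^2$ \cite{GK}.

Start it from $0$ at time $-r$. Whenever it reaches a value $\varrho$ with $|\varrho|\ge\eps$, record $\varrho$ as a jump of $\Gamma$ and restart from $0$. The waiting times are positive and i.i.d., so they do not accumulate. By independence, restarts almost surely avoid the jumps of $N$ that are not small. This proves (i).

Summing It\^o's formula between restarts gives
\[
|u_t|^2+2r^{-q}\int_s^tU\,d\sigma+\sum|\varrho|^2=|u_s|^2+2\int_s^t\la u_-,dM\ra+[M]_t-[M]_s,
\]
where $[M]$ is the scalar quadratic variation. Since $r|\varrho|\le r^q|\varrho|^2$,
\[
\int_s^tU\,d\sigma+r\sum|\varrho|\le r^q\Big(\eps^2+2\int_s^t\la u_-,dM\ra+[M]_t-[M]_s\Big).
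\]
The martingales $r^q\int\la u_-,dM\ra$ and $r^q([M]-\E[M])$ have variance $O(r^{2q}\eps^2)=O(r^2)$ per unit time. So do the compensated sums of $r|z|$ over moderate or critical jumps. Thus (ii) follows from Lemma \ref{tails} and \eqref{criterion}.

For (iii) we may assume $q>\alpha$. The pairs $(m_j,m_j^*)$ are i.i.d. The number of critical jumps in $I_j$ is Poisson with mean at most $C_\kappa$, and each adds at most $1/\kappa$ to $m_j\ge m_j^*$. Hence all moments are bounded uniformly in $r$. By \eqref{t2} we have $\E m_j^*\to0$, and so $\E(m_j^*)^{\alpha'}\to0$. The centered partial sums of both quantities in (iii) have second moments
\[
O\big((r^\alpha\tau)^2\,r/\tau\big)=O(r^{3+\alpha-q}).
\]
At most $2+(t-s)/\tau$ cells meet $(s,t]$, and $r^\alpha\tau\le r$. So \eqref{criterion} applies again.
\end{proof}

\section{Generation of random dynamical systems}\label{s4}

\begin{thm}[Generation]\label{generation}
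Under $(A1)$--$(A4)$ and $(N2)$, equation \eqref{spde} generates a compact RDS.
\end{thm}

The main step is an energy inequality that holds simultaneously for all solutions, adapted or not.

\begin{prop}\label{level}
Let $\delta>0$. For almost every $\omega$ there is $r_0(\omega)$ such that, for every dyadic $r\ge r_0$ and every solution on $[s,t]\subseteq[-r,r]$ with $|X|\le r$,
\begin{equation}\label{energy}
|X_t|^2+\frac14\int_s^tD(X)\,d\sigma\le|X_s|^2+\delta r^\alpha(t-s)+\delta r^2+5r\cL(s,t].
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the energy balance.} Put $Z=X-u$. Then $|Z|\le2r$ and
\[
dZ=f\,dt+d\Gamma,\qquad f=A(X)+J(r^qu)+b_r .
\]
We write $D$ for $D(X)$. By $(A3)$, $(A4)$ and Young's inequality, for large $r$,
\begin{align}
2\la f,Z\ra&\le C_0-D+C\eps D+CD^{1/\alpha'}U^{1/\alpha}\notag\\
&\qquad+2U^{1/\alpha'}\|X\|+2\|b_r\|_*\big(\|X\|+U^{1/\alpha}\big)\notag\\
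&\le-\tfrac12D+CU+o(r^\alpha).\label{drift}
\end{align}
A jump $z$ of $\Gamma$ increases $|Z|^2$ by at most $4r|z|$. The chain rule between jumps therefore gives
\begin{equation}\label{balance}
|Z_t|^2+\frac12\int_s^tD\le|Z_s|^2+o(r^\alpha)(t-s)+C\cC(s,t]+4r\cL(s,t]+\Sigma,
\end{equation}
where $\Sigma$ is the sum of $2\la Z_{\sigma-},z_\sigma\ra+|z_\sigma|^2$ over the critical jumps $(\sigma,z_\sigma)$ in $(s,t]$. The constant $C$ does not depend on $\kappa$, so we fix $\kappa$ with $Ca(\kappa)<\delta/4$. Note that $\big||Z|^2-|X|^2\big|\le3r$. If $q\le\alpha$, then $\Sigma=0$, and \eqref{energy} follows from Proposition \ref{decomp}(ii). From now on let $q>\alpha$.

\emph{Step 2: before a critical jump, $Z$ is close to an element of $V$.} Put $g=r^\alpha+D+U$, and define a measure $\mu$ on $(s,t]$ by
\[
\mu=g\,d\sigma+r\sum_\sigma|\Delta\Gamma_\sigma|\,\delta_\sigma
=(r^\alpha+D)\,d\sigma+\cC+r\cM+r\cL .
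\]
By $(A3)$ and $(A4)$, for large $r$ and all $w\in V$,
\begin{equation}\label{fg}
\|Z\|\le Cg^{1/\alpha},\qquad|\la f,w\ra|\le Cg|w|+Cr^qg^{1/\alpha'}\|w\| .
\end{equation}
Let $\sigma\in I_j\cap(s+\tau,t]$. Then $[\sigma-\tau,\sigma]$ lies in $W_j:=(I_{j-1}\cup I_j)\cap(s,t]$. For almost every $h\in(0,\tau)$,
\begin{align*}
|Z_{\sigma-}-Z_{\sigma-h}|^2&=|Z_{\sigma-}|^2-|Z_{\sigma-h}|^2-2\la Z_{\sigma-}-Z_{\sigma-h},Z_{\sigma-h}\ra\\
&\le Cr\mu(W_j)+Cr^q\,g_{\sigma-h}^{1/\alpha}\int_0^hg_{\sigma-h'}^{1/\alpha'}\,dh' .
\end{align*}
Here the difference of squares is at most $C\mu(W_j)$ by \eqref{drift} and the bound on jumps, and the last pairing is estimated by \eqref{fg}. H\"older's inequality and Hardy's inequality in $L^{\alpha'}$ give
\[
\int_0^\tau g_{\sigma-h}^{1/\alpha}\,\frac1h\int_0^hg_{\sigma-h'}^{1/\alpha'}\,dh'\,dh\le\alpha\,\mu(W_j).
\]
For $L\ge1$, let $\bar Z_\sigma$ be the average of $Z_{\sigma-h}$ under the probability measure $dh/(Lh)$ on $(e^{-L}\tau,\tau)$. By Jensen's inequality and \eqref{fg}, once $r^{q-1}\ge L$,
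\begin{equation}\label{close}
|Z_{\sigma-}-\bar Z_\sigma|^2\le\frac{Cr^q}L\mu(W_j),\qquad\|\bar Z_\sigma\|\le C_L\Big(\frac{\mu(W_j)}\tau\Big)^{1/\alpha}.
\end{equation}

\emph{Step 3: summation.} We have $\la Z_{\sigma-},z\ra\le|Z_{\sigma-}-\bar Z_\sigma||z|+\|\bar Z_\sigma\|\|z\|_*$. Hence the sum of $2\la Z_{\sigma-},z_\sigma\ra$ over the critical jumps in $I_j\cap(s+\tau,t]$ is at most
\[
C\Big(\frac{r^q\mu(W_j)}L\Big)^{1/2}\eps m_j+C_L\Big(\frac{\mu(W_j)}\tau\Big)^{1/\alpha}\eps m_j^* .
\]
By Young's inequality and \eqref{scales}, for $0<\eta\le1/12$ this is at most
\[
\eta\mu(W_j)+r^\alpha\tau\,\xi_j,\qquad\xi_j:=\frac C{\eta L}m_j^2+C_{\eta,L}(m_j^*)^{\alpha'} .
\]
Each time lies in at most two sets $W_j$, and $|z_\sigma|^2\le\eta r|z_\sigma|$ for large $r$. For jumps in $(s,s+\tau]$ we use the bound $4r|z|$. Thus
\[
\Sigma\le3\eta\,\mu(s,t]+r^\alpha\tau\sum_{I_j\cap(s,t]\ne\emptyset}\xi_j+4r\cM(s,(s+\tau)\wedge t].
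\]
By Proposition \ref{decomp}(ii), the last term is $O(r^{7/4})$, and
\[
3\eta\,\mu(s,t]\le\frac14\int_s^tD+r\cL(s,t]+\eta C_\kappa r^\alpha(t-s)+O(r^{7/4}).
\]
Choose $\eta$ with $\eta C_\kappa\le\delta/4$. By Proposition \ref{decomp}(iii), we can then choose $L$ so that the sum over $j$ contributes at most $\frac\delta4r^\alpha(t-s)+O(r^{7/4})$. Inserting these bounds in \eqref{balance} proves \eqref{energy}.
\end{proof}

Fix $c_0=\gamma8^{-\alpha-1}$ and $\delta=\min\{c_0,1/200\}$, and enlarge $r_0$ so that $\delta r_0\ge1$. If in addition $|X|\ge r/8$ on $[s,t]$, then \eqref{energy} and $(A3)$ give
\begin{equation}\label{shell}
|X_t|^2+c_0r^\alpha(t-s)\le|X_s|^2+\delta r^2+5r\cL(s,t].
\end{equation}

\begin{lem}\label{barrier}
Let $r\ge r_0$ be dyadic, $[s,t]\subseteq[-r,r]$ and $\cL(s,t]\le\delta r$. Every solution on $[s,t]$ with $|X_s|\le r/2$ satisfies $|X|<3r/4$ on $[s,t]$.
\end{lem}

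\begin{proof}
All jumps have size at most $\delta r$. Suppose that $t_1$ is the first time with $|X|\ge3r/4$, and let $s_1=\sup\{\sigma<t_1:|X_\sigma|\le r/2\}$. Then $|X_{s_1}|\le(\frac12+\delta)r$, and $r/2\le|X|\le r$ on $[s_1,t_1]$. Now \eqref{shell} gives $\frac9{16}\le(\frac12+\delta)^2+6\delta$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Let $\Omega_1$ be a Borel set of full measure on which the preceding statements hold. Fix $\omega\in\Omega_1$ and a compact time interval, and take a decomposition from Proposition \ref{decomp} that covers this interval. Between the jumps of $\Gamma$, equation \eqref{spde} reads
\[
Z'=A(Z+u)+J(r^qu)+b_r .
\]
By Lemma \ref{local}, solutions exist and can be continued while they stay bounded in $H$. Lemma \ref{barrier} and \eqref{energy}, applied at a sufficiently high level, bound them in $L^\infty(H)\cap L^\alpha(V)$, uniformly over bounded sets of initial values. So solutions are global.

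For two solutions in $B(R)$, the chain rule and $(A2)$ give
\[
|X_t-\tilde X_t|^2\le|X_s-\tilde X_s|^2\exp\Big(C_R\int_s^t(1+\|X\|^\alpha+\|\tilde X\|^\alpha)\,d\sigma\Big).
\]
This proves uniqueness, the flow property and continuity in $x$.

Let $(x_n)$ be bounded and $t>s$. On an interval $(s,s')\subseteq(s,t)$ without jumps of $\Gamma$, the paths $S(\cdot,s;\omega)x_n-u$ are bounded in $L^\alpha(V)$, and their derivatives are bounded in $L^{\alpha'}(V^*)$. By the Aubin--Lions lemma a subsequence converges in $H$ at some time $\sigma\in(s,s')$. Continuity of $S(t,\sigma;\omega)$ gives convergence at time $t$.

By Fubini's theorem, $\Omega_0=\{\omega:\theta_t\omega\in\Omega_1\text{ for a.e. }t\}$ is Borel, invariant and of full measure. The properties just proved are unaffected by time shifts, so they hold on $\Omega_0$. The cocycle identity follows from uniqueness.

Finally, the set of $(\omega,x,X)\in\Omega_0\times H\times D([0,\infty);H)$ for which $X$ is a solution starting at $x$ is Borel. Indeed, $\|\cdot\|$ is lower semicontinuous on $H$, $A$ is demicontinuous (Appendix \ref{app}), and it suffices to test the equation at rational times against countably many vectors. A map between standard Borel spaces with Borel graph is Borel \cite[Theorem 14.12]{Ke}. This gives joint measurability.
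\end{proof}

\section{Existence of a random attractor}\label{s5}

\begin{thm}\label{attractor}
Under $(A1)$--$(A4)$, $(N1)$ and $(N2)$, the RDS has a unique $\cD$-attractor.
\end{thm}

We first combine the estimates from different levels. For $R\ge2$ put $h_R(x)=G(R+x)-G(R)$. Then $h_R\le G$, and $h_R$ decreases pointwise to $0$ as $R\to\infty$.

\begin{lem}\label{lyapunov}
There is $C_1$, depending only on $\alpha$ and $\gamma$, such that every solution with $|X_\sigma|\ge\max\{|\sigma|,R,r_0\}$ for all $\sigma\in[s,t]$ satisfies
\[
G(|X_t|)+(t-s)\le C_1G(|X_s|)+C_1\sum_{\text{large jumps in }(s,t]}h_R(|z|).
\]
\end{lem}

\begin{proof}
Let $t_0=s$. Given $t_i$, choose the dyadic $\varrho_i$ with $\varrho_i/4<|X_{t_i}|\le\varrho_i/2$. Let $t_{i+1}$ be the first time in $(t_i,t]$ with $|X|\notin(\varrho_i/8,\varrho_i)$, if there is one. Since $X$ is c\`adl\`ag and $|X|\ge2$, the procedure stops at some $t_m$. We then put $t_{m+1}=t$.

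Fix $i\le m$, write $r=\varrho_i$, and let $H_i$ be the sum of $h_r(|z|)$ over the large jumps in $(t_i,t_{i+1}]$. We have
\[
cr^{1-\alpha}\min\{x,2r\}\le h_r(x)\le h_R(x).
\]
For $\sigma\in[t_i,t_{i+1})$ we have $|\sigma|\le|X_\sigma|<r$, so \eqref{shell} applies on $[t_i,\sigma]$. Jumps in $(t_i,t_{i+1})$ have size at most $2r$. Hence
\begin{equation}\label{duration}
t_{i+1}-t_i\le C(r^{2-\alpha}+H_i).
\end{equation}

For $i<m$ we claim that
\begin{equation}\label{decrease}
G(|X_{t_{i+1}}|)-G(|X_{t_i}|)\le-cr^{2-\alpha}+CH_i .
\end{equation}
If $\cL(t_i,t_{i+1}]\le\delta r$, then \eqref{shell} gives $|X_{t_{i+1}}|\le(\frac14+6\delta)^{1/2}r+\delta r<r$. So $|X_{t_{i+1}}|\le r/8$, and \eqref{decrease} follows. Otherwise $H_i\ge cr^{2-\alpha}$. The left side of \eqref{decrease} is then at most
\[
G(r+|\Delta\omega_{t_{i+1}}|)-G(r/4)\le Cr^{2-\alpha}+H_i,
\]
which again proves \eqref{decrease}.

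Adding a small multiple of \eqref{duration} to \eqref{decrease} and summing over $i<m$ yields
\[
G(|X_{t_m}|)+c(t_m-s)\le G(|X_s|)+C\sum_{i<m}H_i .
\]
For the last interval use \eqref{duration}, together with $\varrho_m^{2-\alpha}\le CG(|X_{t_m}|)$ and $G(|X_t|)\le4G(|X_{t_m}|)$.
\end{proof}

By $(N1)$ and dominated convergence we can fix $R$ with $C_1\int_{|z|>1}h_R(|z|)\,d\nu\le\frac12$. The strong law of large numbers and Lemma \ref{lyapunov} then give, almost surely,
\begin{equation}\label{descent}
G(|X_t|)+\tfrac12(t-s)\le C_1G(|X_s|)+o(|s|)
\end{equation}
whenever $s\le t\le-\max\{R,r_0\}$ and $|X_\sigma|\ge|\sigma|$ on $[s,t]$. The error term depends only on $\omega$ and $s$.

For $\eta>0$, the number of large jumps at times $s<0$ with $G(|z|)>\eta|s|$ is Poisson with mean $\eta^{-1}\int_{|z|>1}G(|z|)\,d\nu$. Therefore
\begin{equation}\label{jumps}
(N1)\quad\Longleftrightarrow\quad G(|\Delta\omega_s|)=o(|s|)\ \text{ as }s\to-\infty,\text{ almost surely}.
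\end{equation}
We shrink $\Omega_1$, and with it $\Omega_0$, so that \eqref{descent} and the growth bound in \eqref{jumps} hold on $\Omega_1$. Call $\sigma<0$ a \emph{low time} of $X$ if $|X_\sigma|<|\sigma|$.

\begin{prop}[Bounded absorption]\label{absorb}
Let $\omega\in\Omega_1$.
\begin{enumerate}
\item[(i)] For $\cB\in\cD$ and all sufficiently negative $s$, every solution starting in $\cB_s$ at time $s$ has a rational low time in $[s,s/2]$.
\item[(ii)] For all sufficiently negative $t$ the set $K_t=\bigcup_{s\le t}S(t,s;\omega)B(|s|)$ is bounded, and $G(|K_t|)=o(|t|)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If there is no low time in $[s,2s/3]$, then \eqref{descent} gives $|s|/6\le o(|s|)$, which is impossible for large $|s|$. By right-continuity, all times slightly after a low time are low.

(ii) Let $s\le t$ be a low time of $X$. We may assume that $t$ is not low. Let $\sigma$ be the supremum of the low times in $[s,t]$. By right-continuity, $[\sigma,t]$ contains no low time, and so $|X_{\sigma-}|\le|\sigma|$. Hence
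\[
G(|X_\sigma|)\le G(|\sigma|)+G(|\Delta\omega_\sigma|)=o(|\sigma|),
\]
and \eqref{descent} gives $G(|X_t|)+\frac12(t-\sigma)\le o(|\sigma|)$. For sufficiently negative $t$ this forces $\sigma\ge2t$, and then $G(|X_t|)=o(|t|)$ uniformly in $X$. Moreover $|X_\sigma|\le2|t|+\sup_{[2t,t]}|\Delta\omega|$, so Lemma \ref{barrier} bounds $|X_t|$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attractor}]
For $\omega\in\Omega_1$, $t\in\R$ and large $n$ put
\[
\cA_t^n=\overline{\bigcup_{s\in\mathbb Q,\ s\le-n}S(t,s;\omega)B(|s|)},\qquad\cA_t=\bigcap_n\cA_t^n .
\]
The union lies in the precompact set $S(t,-n;\omega)K_{-n}$. Thus the $\cA_t^n$ are decreasing nonempty compact sets, and they converge to $\cA_t$ in Hausdorff distance.

By Proposition \ref{absorb}(i), each $\cA_t^n$ absorbs every $\cB\in\cD$. So $\cA_t$ attracts $\cD$. Continuity and compactness give $S(t,t';\omega)\cA_{t'}^n=\cA_t^n$ for $t'\le t$ and large $n$, and hence invariance. Since $\cA_t\subseteq\overline{K_t}$, the family belongs to $\cD$.

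Two compact invariant families in $\cD$ that attract $\cD$ attract each other, and so coincide. These properties are unaffected by time shifts. Hence such a family exists and is unique for every $\omega\in\Omega_0$, and $\cA_t(\omega)=\cA_0(\theta_t\omega)$.

On $\Omega_1$ we have $\operatorname{dist}(x,\cA_0)=\sup_n\operatorname{dist}(x,\cA_0^n)$. This is measurable, because the balls in the definition of $\cA_0^n$ can be replaced by countable dense subsets.
\end{proof}

\section{Necessity of the conditions on the noise}\label{s6}

\begin{thm}\label{necessity}
Let $\alpha>1$, $q\ge0$, and let $N$ be a L\'evy process in $H$.
\begin{enumerate}
\item[(i)] If some equation \eqref{spde} generates an RDS with a $\cD$-attractor, then $(N1)$ holds.
\item[(ii)] Suppose that $(N1)$ holds and $(N2)$ fails. Then there are a compact Gelfand triple $\hat V\subseteq\hat H\subseteq\hat V^*$, with $H$ a closed subspace of $\hat H$, and an operator $A$ satisfying $(A1)$--$(A3)$, \eqref{growth} and, for some $k$,
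\begin{equation}\label{poly}
2\la A(v)-A(v'),v-v'\ra\le C(1+|v|^k+|v'|^k)|v-v'|^2,
\end{equation}
such that \eqref{spde} generates a compact RDS without a $\cD$-attractor. If $q\le3-\alpha$, the term $|v|^k$ can be omitted, so that $A$ is one-sided.
\end{enumerate}
\end{thm}

\begin{proof}
(i) A solution starting on the attractor stays on it and has the same jumps as $\omega$. Thus $G(|\Delta\omega_s|)\le2\sup_{\sigma\in[s-1,s]}G(|\cA_\sigma|)=o(|s|)$, and \eqref{jumps} applies.

(ii) Necessarily $q\ge\alpha$. We use $\eps$ and $\tau$ from \eqref{scales} for arbitrary real $r\ge2$.

\emph{Step 1: scales on which the noise is too rough.} Fix $\phi\in C_c^\infty(0,1)$ which increases to $1$, equals $1$ on $[\frac13,\frac23]$, and then decreases. For a finite rank orthogonal projection $P$ define the i.i.d.\ variables
\[
\zeta_j=\int\phi(t/\tau-j)\,d(PN_t)=-\frac1\tau\int\phi'(t/\tau-j)PN_t\,dt,\qquad j\ge0 .
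\]
We claim that, for some $c>0$, one of the following holds.
\begin{itemize}
\item[(I)] There is $P$ of rank one such that $\PP(|\zeta_0|\ge\eps)\ge c$ for arbitrarily large $r$.
\item[(II)] For every $\Lambda\ge1$ there are arbitrarily large $r$ such that $\PP(|\zeta_0|\ge\Lambda\eps)\ge c$ for all $P$ far enough along a fixed sequence increasing to the identity.
\end{itemize}
If $Q\ne0$, choose $P$ of rank one with $PQP\neq0$. Then $\zeta_0$ has an independent Gaussian summand of variance at least $c\tau\ge c\eps^2$, which gives (I).

If $Q=0$, then $q>\alpha$ and one of the tail conditions fails. Since $\tau=\eps^p$, we obtain $\tau\nu(|Pz|>2a)\ge c$, where $a=\eps$ and $P$ is as in (I) if the directional condition fails, and $a=\Lambda\eps$ and $P$ is as in (II) if the norm condition fails. Hence $\zeta_0=\zeta'+\zeta''$ with independent summands, where $\zeta''$ is compound Poisson with fixed intensity $c'\in(0,1]$ and jumps of norm greater than $2a$. If $\PP(|\zeta'|\ge a)\ge\frac12$, consider the event that $\zeta''$ has no jump. Otherwise consider the event that it has exactly one. In both cases $\PP(|\zeta_0|\ge a)\ge c'e^{-c'}/2$, and the claim follows.

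Put $\Lambda_n=1$ in case (I) and $\Lambda_n=2^{n\alpha}$ in case (II). Choose inductively levels $r_n\ge\max\{8r_{n-1},2^n,\Lambda_n^2\}$ and finite dimensional spaces $\{0\}=E_0\subseteq E_1\subseteq\cdots$ with dense union in $H$, such that
\[
\pi_n:=\PP(|\zeta_0|\ge a_n)\ge c,\qquad a_n:=\Lambda_n\eps_n .
\]
Here $\zeta_j$ is formed with $r_n$ and $P_n$, and $P_n$ projects onto $E_1$ in case (I) and onto $E_n$ in case (II). Put $K_n=\lceil nG(r_n)/\tau_n\rceil$ and $T_n=K_n\tau_n$. We often omit the index $n$.

By taking $r_n$ large enough, we also arrange that $a,T\le r$ and that, with probability at least $1-2^{-n}$,
\begin{equation}\label{good}
\sup_{t\in[0,T]}|N_t|\le r,\qquad\max_{j\le K}\Big|a\sum_{i<j}\big(1_{\{|\zeta_i|\ge a\}}-\pi\big)\Big|\le r .
\end{equation}
To see that this is possible, fix $n$ and let $r\to\infty$, so that $T\le nG(r)+1=o(r)$. The second bound then follows from Kolmogorov's inequality, as $a^2K=\Lambda_n^2r^{\alpha-q}T=o(r^2)$. For the first, $N$ without its large jumps has expected supremum $O(T+1)=o(r)$, while
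\[
\E\big[1\wedge\cL(0,T]/r\big]\le T\int_{|z|>1}\big(1\wedge|z|/r\big)\,d\nu\longrightarrow0 .
\]
The last limit follows from $(N1)$ by dominated convergence, since concavity gives $G(r)(1\wedge x/r)\le G(x)$.

\emph{Step 2: the operator.} Let $Y_n=(P_nH)^{K_n}$ and
\[
\hat H=\R\oplus\R\oplus H\oplus\bigoplus_{n\ge1}Y_n .
\]
This is an orthogonal sum of finite dimensional blocks: the two copies of $\R$, with weight $1$, and the spaces $E_n\ominus E_{n-1}$ and $Y_n$, with weight $2^n$. Writing $v_\iota$ for the block components and $\lambda_\iota$ for the weights, define $\hat V$ by $\|v\|^\alpha=\sum_\iota(\lambda_\iota|v_\iota|)^\alpha$. This space is reflexive, and it is densely and compactly embedded in $\hat H$ because $\sum\lambda_\iota^{-\alpha'}<\infty$. Its duality map acts blockwise, by $(Jv)_\iota=\lambda_\iota^\alpha|v_\iota|^{\alpha-2}v_\iota$.

Let $\Pi_n$ be the projection onto $\R^2\oplus P_nH\oplus Y_n$, and write $\Pi_nv=(y,\vartheta,x,\ell)$. The coordinate $y$ will store energy, $\vartheta$ is a clock, and $\ell=(\ell_j)_{0\le j<K}$ holds instructions. The sets
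\[
\cO_n=\{v:\ y\ge r,\ |(y,\vartheta,x)|\le7r,\ |\ell|\le2\}
\]
are convex and disjoint. Let $\chi_n$ be $[0,1]$-valued functions of $\Pi_nv$, Lipschitz uniformly in $n$, which vanish outside $\cO_n$ and equal $1$ when $y\ge2r$, $|(y,\vartheta,x)|\le6r$ and $|\ell|\le1$. Let $\operatorname{sat}$ be the nearest point projection onto the closed unit ball, and put
\begin{gather*}
w=\frac r\tau\sum_{j<K}\phi'(\vartheta/\tau-j)\operatorname{sat}(\sqrt K\,\ell_j),\qquad d_n=\frac{ra\pi}\tau=\pi\Lambda_nr^\alpha,\\
\Phi_n(v)=\Big(-\frac{\la w,x\ra+\vartheta+d_n}y,\ 1,\ w,\ 0\Big),\\
R_n=\chi_n\cdot(\Phi_n+J\Pi_n),\qquad A=-J+\sum_nR_n .
\end{gather*}
Hemicontinuity is clear. On $\cO_n$ we have $|v|,\|v\|\ge r$ and, using $2^n\le r$ and $q\ge\alpha$,
\begin{equation}\label{onO}
\begin{gathered}
\la\Phi_n(v),v\ra=-d_n,\qquad\|\Pi_nv\|^\alpha\le C\Lambda_nr^\alpha\le Cd_n,\\
|\Phi_n(v)|+|J\Pi_nv|\le Cr^{q+\alpha-1}.
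\end{gathered}
\end{equation}
The last bound gives \eqref{growth}. The first two give
\[
\la A(v),v\ra=-\|v\|^\alpha+\chi_n\cdot(\|\Pi_nv\|^\alpha-d_n)\le-c\|v\|^\alpha\quad\text{on }\cO_n,
\]
and hence $(A3)$.

Since $K\le r/\tau$, the Lipschitz constant of $\Phi_n$ on $\cO_n$ is bounded by a fixed power of $r$. Together with \eqref{onO} and the blockwise monotonicity of $J$, this gives, for some $k\ge1$,
\[
\la R_n(v)-R_n(v'),v-v'\ra\le Cr_n^k|v-v'|^2+1_{\{v,v'\in\cO_n\}}\la Jv-Jv',v-v'\ra .
\]
The left side vanishes unless $v$ or $v'$ lies in $\cO_n$. This happens for at most two $n$, and then $r_n\le\max\{|v|,|v'|\}$. This proves \eqref{poly} and $(A2)$.

Now suppose that $q\le3-\alpha$, so that $\alpha\le3/2$. Terms with $|v'|\ge r_n/2$ are already bounded as required. If $|v'|<r_n/2$ and $v\in\cO_n$, then $R_n(v')=0$ and $|v-v'|\ge r_n/2$. By \eqref{onO} and $\Lambda_n\le r_n^{1/2}$,
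\[
\la R_n(v),v-v'\ra\le\|\Pi_nv\|^\alpha+Cr_n^2|v'|\le C(1+|v'|)|v-v'|^2 .
\]
So $|v|^k$ can be omitted from \eqref{poly}.

The operators $A_m=-J+\sum_{n\le m}R_n$ satisfy $(A1)$--$(A3)$, and \eqref{growth} with exponent $0$. By Theorem \ref{generation} they generate compact RDS. The coordinate $y$ is unforced and decreases while it lies in $(7r_m,r_{m+1})$. Thus the half-space $\{y\le7r_m\}$ is invariant for both $A$ and $A_m$, and the two operators agree on it. Hence $A$ also generates a compact RDS.

\emph{Step 3: a solution that stays large.} On the event \eqref{good} define $e_j=a\zeta_j/|\zeta_j|^2$ if $|\zeta_j|\ge a$, and $e_j=0$ otherwise. Then $|e_j|\le1$. Put
\[
h_t=r\sum_{j<K}\phi(t/\tau-j)e_j,\qquad\ell_j=e_j/\sqrt K .
\]
Start at $(y,\vartheta,x,\ell)=(4r,0,0,\ell)$, with all other coordinates zero. This point lies in $B(5r)$. As long as $\chi_n=1$, the projection $\Pi_nX$ has drift $\Phi_n$. So $\ell$ is constant, $\vartheta_t=t$, $w=h'$, $x_t=h_t+PN_t$, and
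\[
\tfrac12(y_t^2-16r^2)=-\tfrac12|h_t|^2-\tfrac12t^2-\int_0^t\la h',PN\ra\,d\sigma-d_nt .
\]
At $t=j\tau$ the last two terms add up to $ra\sum_{i<j}(1_{\{|\zeta_i|\ge a\}}-\pi)$, which has modulus at most $r^2$. Within one cell they change by at most $2r^2+ra\le3r^2$. The first two terms have total modulus at most $r^2$.

Hence $6r^2\le y_t^2\le26r^2$, $|x_t|\le2r$ and $\vartheta_t\le r$. These bounds keep $y_t>2r$ and $|(y_t,\vartheta_t,x_t)|<6r$. So $\chi_n=1$ up to time $T$, and $|X_T|\ge2r$.

Apply this to $\theta_{-T_n}\omega$. By the Borel--Cantelli lemma, almost surely for all large $n$, the set $S(0,-T_n;\omega)B(5r_n)$ contains a point of norm at least $2r_n$. For large $|s|$ let $\cB_s=B(5r_{n(s)})$, where $n(s)=\max\{n:T_n\le|s|\}$. Then $G(|\cB_s|)\le5|s|/n(s)$, so $\cB\in\cD$. No compact set attracts $\cB$ at time $0$.
\end{proof}

\begin{cor}\label{classification}
Let $\alpha>1$ and let $N$ be a L\'evy process in $H$. Consider all compact Gelfand triples whose pivot space contains $H$ as a closed subspace, and all operators satisfying $(A1)$--$(A3)$.
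\begin{enumerate}
\item[(i)] All such operators with growth \eqref{growth} generate an RDS with a $\cD$-attractor if and only if $(N1)$ and $(N2)$ hold.
\item[(ii)] For $\alpha>3/2$, all such one-sided operators do so if and only if $(N1)$ holds. For $\alpha\le3/2$ they do so if and only if $(N1)$ holds and $(N2)$ holds with $q=3-\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Lemma \ref{structure} with Theorems \ref{generation}, \ref{attractor} and \ref{necessity}. The exponent $\max\{3-\alpha,2/\alpha\}$ is less than $\alpha$ if $\alpha>3/2$, and equals $3-\alpha$ otherwise.
\end{proof}

\begin{rem}
(1) Suppose that $\alpha>2$ and that $\nu$ has a logarithmic moment. In the proof of Theorem \ref{necessity}(ii) we may then replace $G$ by $\log(1+\cdot)$. The resulting family $\cB$ is tempered, so there is no attractor in the sense of \cite{GLS} either.

(2) Condition $(N1)$ is necessary for each individual equation, whereas $(N2)$ is necessary for the class as a whole. We make no claim about attraction of fixed bounded sets in the counterexamples.
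\end{rem}

\section{Examples}\label{s7}

\subsection{Equations with $q\le1$}
Consider any drift for which \cite[Theorem 5.1]{GLS} gives an attractor. Then $(N2)$ is void. If $\alpha=2$, as for the 2D Navier--Stokes equations on a bounded domain, a tempered attractor exists if and only if $\int_{|z|>1}\log|z|\,d\nu<\infty$. If $\alpha>2$, as for the degenerate porous medium and $p$-Laplace equations, every L\'evy process in $H$ gives an attractor, and it attracts all of $H$.

\subsection{The Cahn--Hilliard equation with double-well potential}
This equation is excluded in \cite[Section 6.6]{GLS}. Let $A(v)=-\Delta^2v+\Delta(v^3-v)$ on a smooth bounded connected domain in dimension $1$ or $2$. Let $H$ be the space of mean zero functions in $L^2$, and let $V=\{v\in H^2\cap H:\partial_nv=0\}$, with $\|v\|=\|\Delta v\|_{L^2}$ and $\alpha=2$.

Condition $(A1)$ is clear. Condition $(A2)$ follows from Young's inequality and Agmon's inequality $\|v\|_{L^\infty}^2\le C|v|\|v\|$. As in \cite{SZ}, we keep the dissipation produced by the nonlinearity. With $F=v^2\operatorname{sgn}v$,
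\[
\la A(v),v\ra=-\|v\|^2-\tfrac34\|\nabla F\|_{L^2}^2+\|\nabla v\|_{L^2}^2 .
\]
Since $v$ has mean zero, $F$ lies in a closed cone containing no nonzero constant. Rellich's theorem therefore gives $\|F\|_{L^2}\le C\|\nabla F\|_{L^2}$. Moreover, $2\|\nabla v\|_{L^2}^2\le\|v\|^2+\|F\|_{L^1}$. Hence, for a suitable $C_0$,
\[
D(v)\ge1+\|v\|^2+c\|F\|_{H^1}^2 .
\]
By the Gagliardo--Nirenberg inequality,
\[
\|v^3\|_{L^2}=\|F\|_{L^3}^{3/2}\le C\|F\|_{H^1}\|F\|_{L^1}^{1/2}\le CD(v)^{1/2}|v| .
\]
So $(A3)$ and $(A4)$ hold with $q=1$. A tempered attractor exists if and only if $\nu$ has a logarithmic moment.

\subsection{Stable noise and the borderline case}
Let $N$ be a nontrivial stable process in $H$ of index $\varsigma\in(0,2)$. Then $(N1)$ and $(N2)$ hold if and only if
\[
\varsigma>2-\alpha\qquad\text{and}\qquad(q-1)(\varsigma-1)^+<\alpha-1 .
\]

In general the sizes of the jumps do not decide the matter. Let $q>\alpha$ and $Q=0$, and let $(e_k)$ be an orthonormal sequence. The L\'evy measures
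\[
\sum_{k\ge1}2^{kp}\delta_{2^{-k}e_k}\qquad\text{and}\qquad\sum_{k\ge1}2^{kp}\delta_{2^{-k}e_1}
\]
have the same distribution of $|z|$. The first satisfies $(N2)$, because $\la e_k,e\ra\to0$ for every $e\in H$. The second does not.

\appendix
\section{Local solutions to locally monotone PDE}\label{app}

The following lemma is a variant of the results in \cite{L11} and \cite[Section 5.2]{LR15}. We include a proof because our bounds are only local in $H$.

\begin{lem}\label{local}
Assume $(A1)$--$(A3)$. Then $A$ is demicontinuous. Moreover, let $I$ be a compact interval, $u\in L^\alpha(I;V)\cap L^\infty(I;H)$ and $g\in L^{\alpha'}(I;V^*)$. For each $R$ there is $T>0$ such that, for all $s\in I$ and $|x|\le R$, the problem
\[
Z'=A(Z+u)+g,\qquad Z_s=x,
\]
has a solution in $C(I';H)\cap L^\alpha(I';V)$ on $I'=I\cap[s,s+T]$.
\end{lem}

\begin{proof}
Suppose that $v_n\to v$ in $V$. The sequence $A(v_n)$ is bounded; let $\chi$ be a weak limit point. Applying $(A2)$ to $v_n$ and $v-hw$ gives $h\la\chi-A(v-hw),w\ra\le Ch^2$ for $0<h<1$. Dividing by $h$ and using $(A1)$, we find $\chi=A(v)$. So $A$ is demicontinuous.

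Take increasing finite dimensional subspaces with dense union in $V$. The Galerkin equations, started at the $H$-projections of $x$, have Carath\'eodory solutions $Z_n$. Put $X_n=Z_n+u$. While $|Z_n|\le R+1$,
\[
\frac d{dt}|Z_n|^2+\frac\gamma2\|X_n\|^\alpha\le C\big(1+\|u\|^\alpha+\|g\|_*^{\alpha'}\big).
\]
This determines $T$ and bounds $Z_n$ in $L^\infty(I';H)\cap L^\alpha(I';V)$. Along a subsequence, $Z_n\rightharpoonup Z$ in $L^\alpha(V)$ and $A(X_n)\rightharpoonup\chi$ in $L^{\alpha'}(V^*)$. Also $Z_n(t)\rightharpoonup Z_t=x+\int_s^t(\chi+g)$ in $H$ for every $t$.

By compactness, $Z_n(t)\to Z_t$ in $V^*$. Ehrling's inequality $|v|\le\eta\|v\|+C_\eta\|v\|_*$ then gives $Z_n\to Z$ in $L^\alpha(H)$, and we may assume convergence in $H$ almost everywhere. Put $X=Z+u$. The energy identities for $Z_n$ and $Z$, with weak lower semicontinuity at the final time, give
\[
\liminf_n\int_{I'}\la A(X_n),X_n-X\ra\,dt\ge0 .
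\]
By $(A2)$, $(A3)$ and Young's inequality, the integrand is at most $C(1+\|X\|^\alpha)$.

Let $E\subseteq I'$ be a set on which $X_n\to X$ uniformly in $H$. Let $\psi\in L^\infty(I';V)$ and $0<h<1$. Apply $(A2)$ to $X_n$ and $X-h\psi$, integrate over $E$, and let $n\to\infty$. This gives
\[
h\int_E\la\chi-A(X-h\psi),\psi\ra\,dt\le C_\psi h^2+C\int_{I'\setminus E}(1+\|X\|^\alpha)\,dt .
\]
By Egorov's theorem we may let the measure of $I'\setminus E$ tend to $0$. Then we divide by $h$ and let $h\to0$. By $(A1)$ and dominated convergence, $\int_{I'}\la\chi-A(X),\psi\ra\,dt\le0$ for every $\psi$. Hence $\chi=A(X)$.
\end{proof}

\end{document}
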